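# Sharing Credit for Unverifiable Research

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can researchers share credit efficiently when nobody can verify what they did or what they found? I study bandit problems in which actions, outcomes and payoffs are all private, and a contract can only move money among the researchers on the basis of their claims. With two states of the world and at least three researchers, an explicit budget-balanced contract always attains the first-best. This fails with two researchers, and it fails with three states for any number of researchers. With $N$ researchers, $m$ states and finitely many outcomes, the first-best can always be approached if and only if $m<2^{N-1}$. If the researchers have access to the same experiments, three suffice to approach it under any prior.

**JEL Codes**: C73, D82, D83, O31

## 1 Introduction

A researcher bears the cost of her own experiments, while her colleagues share in what she learns. Wu (2023) asks what information a sharing contract needs in order to remove the resulting free-riding. For equally productive agents searching for one conclusive breakthrough, he shows that it is enough to verify either who made the breakthrough or who was working when it arrived.

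Often neither can be verified. A laboratory can skip an experiment, run a cheaper one, conceal a result or invent one. This paper asks when efficiency is possible if *nothing* is verifiable. The agents may differ, may have many experiments, and may receive inconclusive news. A contract sees only what they say, and its transfers must sum to zero after every history.

I find that the answer depends on the number of agents $N$ and the number of states of the world $m$. If $m=2$, as in the canonical models of strategic experimentation, three agents can always attain the first-best exactly. This requires no genericity, symmetry or patience. It is also sharp. Two agents facing an exponential bandit may be unable to sustain any experimentation, and with three states exact efficiency can fail however many agents there are.

Approximate efficiency has a different threshold. It is possible in every problem with finitely many outcomes precisely when $m<2^{N-1}$, so the number of collaborators needed grows only logarithmically with the number of hypotheses. Beyond three agents, even this growth is due to specialization. If all agents can run the same experiments, three suffice for any prior, including priors on a continuum of states.

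The difficulty is budget balance. An outside sponsor could pay each agent the reported payoffs of the others. To do without a sponsor, the usual method pays an agent for the surprise in her report and charges the payment to a colleague, for whom it has mean zero. With a common state this fails. A colleague who distorted an earlier result knows that the public belief is wrong, so she can predict and profit from later surprises.

My contract treats each report as an unbiased estimate of the state and uses it to appraise the whole project. The change between two consecutive appraisals then has mean zero *in each state*, whatever happened earlier, provided that those two reports are honest. After a correction for selection, the change can be charged to a third agent who wrote neither.

After a review of the literature, Section 2 describes the game and Section 3 the first-best. Section 4 states the classification and gives the impossibility results. Section 5 constructs the contracts. Section 6 returns to continuous time, and Section 7 concludes.

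### 1.1 Literature

Bolton and Harris (1999) and Keller, Rady and Cripps (2005) study experimentation with public actions and outcomes. Hörner, Klein and Rady (2022) show when non-Markov equilibria of such games are efficient. Bonatti and Hörner (2011) hide actions but keep breakthroughs public, as does Wu (2023) in his result on unobservable effort. Heidhues, Rady and Strack (2015) and Renault, Solan and Vieille (2025) hide outcomes but keep actions public. Barnea, Schlisselberg and Mansour (2026) sustain collaboration without money when actions and outcomes can be verifiably disclosed. I allow balanced transfers and make both unverifiable.

In mechanism design, Athey and Segal (2013) give a dynamic version of the team mechanism of Groves (1973), which is my starting point. They balance its budget under independent types, following d'Aspremont and Gérard-Varet (1979). He and Li (2016), who use reported payoffs as in Mezzetti (2004), also assume independent types. That assumption excludes learning about a common state. Liu (2018), whose supplement discusses budget balance, and Noda (2019) allow correlation. They study contractible decisions under conditions on how an agent's type predicts the others' future types. Here actions are hidden, and new information may stop arriving. For static problems with three or more agents, d'Aspremont, Crémer and Gérard-Varet (2004) obtain balance for generic beliefs.

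The partnership problem goes back to Holmström (1982). Legros and Matsushima (1991) and Rahman and Obara (2010) show by duality that the obstacle to balance is a deviation that could have been anyone's. The last step in my proof of Theorem 3 is their argument. My treatment of undetectable deviations follows an idea of Rahman (2012). The new work lies in determining when dynamic experimentation admits unattributable deviations.

Two other ingredients have precedents. Kandori and Matsushima (1998) and Miller, Resnick and Zeckhauser (2005) discipline reports with the help of third parties. Liu, Wang and Chen (2020) use peer reports as unbiased substitutes for an unobserved truth. To my knowledge, the decomposition in Lemma 2 and the two thresholds are new.

## 2 Game Structure

**Exposition.** There are $N\ge2$ risk-neutral agents. Dates are $t=0,1,\dots$, and the discount factor is $\delta\in(0,1)$. An unobserved state $\theta\in\Theta$ is drawn once from a common prior $\pi$. When $\Theta$ is finite, I take $\pi$ to have full support and write $m=|\Theta|$.

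**Actions.** At each date, agent $i$ privately pulls an arm $a$ from a finite set $A_i$. She privately observes an outcome $y$ in a standard Borel space $Y_i$, with law $f_i^\theta(\cdot\mid a)$. Given the state and the current arms, outcomes are independent of each other and of the past. Let
$$\theta_i=\big(f_i^\theta(\cdot\mid a)\big)_{a\in A_i}$$
denote the part of the state that governs her experiments. The problem has *finite outcomes* if every $Y_i$ is finite. It has *common arms* if $A_i$, $Y_i$ and $f_i$ do not depend on $i$.

**Payoffs.** Agent $i$'s *research payoff* is $U_i=\sum_t\delta^tu_i(a_{it},y_{it})$. I assume that $\int|u_i(a,y)|\,f_i^\theta(dy\mid a)\le B$ for all $i,a,\theta$, and write $\bar u_i^\theta(a)$ for the mean payoff of arm $a$. *Welfare* is $\mathbb E\sum_iU_i$.

**Contracts and Strategies.** A *sharing contract* specifies finitely many rounds of messages before and after the pulls at each date. Messages may be private and may pass through a randomizing mediator. The *transcript* consists of all messages and the mediator's randomizations. The contract also specifies transfers $\tau_i$, in date-0 value. These are bounded measurable functions of the transcript, and
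$$\sum_i\tau_i=0\quad\text{for every transcript.}$$
A payment made along the way counts as a message to the agent concerned.

A strategy chooses arms and messages as a possibly random function of the agent's own history. Agent $i$ maximizes $\mathbb E[U_i+\tau_i]$. Equilibrium means Nash equilibrium, so all dynamic combinations of disobedience and lying must be deterred.

### 2.1 Motivating Examples

**Exponential Bandit:** A safe arm pays zero and reveals nothing. A risky arm succeeds with probability $\lambda\in(0,1)$ in the good state and never succeeds in the bad state. Its mean payoff is $g>0$ in the good state and $-c<0$ in the bad state. This is the model of Keller, Rady and Cripps (2005) in discrete time.

**Inconclusive Research:** Freeze actions over periods of any fixed length. Then the case $m=2$ includes Brownian and Lévy bandits, inconclusive good and bad news (Keller and Rady 2010, 2015), and unequal researchers (Das, Klein and Schmid 2020).

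**Clinical Practice:** Several hospitals choose among the same treatments, whose success rates have an arbitrary joint prior. This problem has common arms, finite outcomes and possibly a continuum of states.

## 3 Cooperative Solution

Consider a planner who chooses all arms and sees all outcomes. Her maximal welfare $V^*$ is the *first-best*. With finitely many states, she has an optimal policy that is a deterministic measurable function of the current belief (Blackwell 1965). With finite outcomes and any prior, she has an optimal policy that is a deterministic function of the history.

The planner can simulate any contract and any strategy profile, so welfare never exceeds $V^*$. Call the first-best **attainable** if some contract has an equilibrium with welfare $V^*$. Call it **approachable** if, for each $\varepsilon>0$, some contract has an exact equilibrium with welfare at least $V^*-\varepsilon$.

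## 4 Noncooperative Game

The main result determines when verification can be dispensed with.

**Theorem 1.** *Fix $N\ge2$ and $m\ge2$. Consider all problems with $N$ agents, at most $m$ states, and finite outcomes.*

1. *The first-best is attainable in all of them if and only if $m=2$ and $N\ge3$.*
2. *The first-best is approachable in all of them if and only if $m<2^{N-1}$.*

Necessity in part 1 follows from Propositions 1 and 3 below, and necessity in part 2 from Proposition 2. Sufficiency follows from Theorems 2 and 3, each of which covers more than is needed here.

### 4.1 Discussion

Under budget balance, a fine on one agent is a reward to the others. Detecting a deviation is therefore not enough. Suppose that each agent has a unilateral deviation, and that all $N$ deviations induce the same law of transcripts. The changes in the deviators' expected transfers then sum to zero. If their gains in research payoffs have a positive sum, some deviation is profitable. All three impossibility results take this form, and they apply to every contract.

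### 4.2 Unattributable Deviations

Fix a contract and an equilibrium. Agent $i$ *fabricates* if she privately draws a fictitious state $\theta'$ from $\pi$ and simulates her equilibrium strategy on outcomes generated from $\theta'$. She sends the messages that her simulated self would send. Her real arms may depend on the simulation in any way.

**Lemma 1.** *Suppose that every $N-1$ of the variables $\theta_1,\dots,\theta_N$ are mutually independent, as is automatic when $N=2$. For each $i$, choose a fabrication strategy, and let $F_i$ be her expected research payoff when she alone deviates to it. Then equilibrium welfare is at least $\sum_iF_i$.*

*Proof.* When $i$ fabricates, the transcript is generated by equilibrium play with outcome laws $(\theta_i',\theta_{-i})$. The distribution of this profile is the product of the marginals, whoever $i$ is. So the transcript has a law $Q$ that does not depend on $i$. Equilibrium requires $\mathbb E[U_i+\tau_i]\ge F_i+\mathbb E_Q\tau_i$. Sum over $i$ and use budget balance. ∎

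For two agents, the consequence is severe even in the canonical model.

**Proposition 1.** *In any exponential bandit with $N=2$, let $p^*$ be the planner's cutoff for the probability of the good state. There is $\bar p>p^*$ such that, for every prior in $(p^*,\bar p)$, we have $V^*>0$, yet nobody ever pulls the risky arm in any equilibrium of any contract.*

Near the cutoff, the surplus from a trial is almost zero, but the value of hearing about a colleague's trial is not. An agent who pretends to work and to fail collects this value for free. With more agents, the same obstacle arises when their fields of expertise are linked by a parity constraint.

**Proposition 2.** *For every $N\ge2$, there is a problem with $2^{N-1}$ states and finite outcomes in which the first-best is not approachable.*

The last obstacle is that efficient research sometimes stops before a deviator can be identified.

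**Proposition 3.** *For every $N\ge2$, there is a problem with identical agents, three states and finite outcomes in which the first-best is not attainable.*

In this example, each agent should run a careful test of a project. A cheaper test has the same pass rate but screens for the wrong defect. If any test fails, the project is dropped and nothing more is learned. If all pass and the project proves harmful, all agents are equally suspect. The Appendix proves the three propositions.

## 5 Sharing Contracts

### 5.1 Contracting on Reports

Let $\Theta$ be finite. Call an arm *uninformative* if its outcome law is the same in all states. Call it *identifying* if its $m$ outcome laws are linearly independent. With two states, every arm is one or the other. With more states, identifying arms include Gaussian and Poisson arms whose means differ across all states.

**Theorem 2.** *Suppose that $N\ge3$ and that every arm is uninformative or identifying, as is always the case when $m=2$. Then the first-best is attainable, with any division of $V^*$ among the agents.*

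Outcome spaces need not be finite. Since the planner could let each agent work alone, the division can give everyone at least her stand-alone value.

**Estimates.** For an identifying arm with laws $f^\theta$, there are bounded measurable functions $e^\theta(y)$ such that
$$\int e^{\theta'}\,df^\theta=\mathbf 1\{\theta'=\theta\},\qquad\sum_{\theta'}e^{\theta'}(y)=1.\tag{1}$$
Indeed, the vectors $(f^\theta(S))_\theta$ span $\mathbb R^m$ as $S$ ranges over events. So linear combinations of indicators give all but one of these functions, and the last is one minus their sum. The functions may take negative values.

**Reports.** Fix an optimal policy of the planner. At each date, the contract recommends the arms that this policy selects at the public belief. The agents who were assigned identifying arms then publicly report their outcomes, in index order. The belief is updated as if the reports were true, and is left unchanged where Bayes' rule does not apply. An agent is *honest* if she always obeys and reports truthfully.

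The *record* $h_n$ lists the first $n$ reports. The record $h_{n-1}$ determines whether there is an $n$th report. If there is, it also determines that report's date $t_n$, author and arm. Let $\nu\le\infty$ be the total number of reports, and let $e_n^\theta$ be the estimate (1) evaluated at report $n$. Conditional independence of outcomes gives the following property.

> **(H)** If the author of report $n$ is honest, then given $\theta$ and $h_{n-1}$, the report has the state-$\theta$ law of the recommended arm, whatever strategies the others use.

Define agent $i$'s *reported payoff* as $G_i=\sum_t\delta^t\hat u_{it}$. If her recommended arm $a$ at date $t$ is uninformative, $\hat u_{it}$ is its mean payoff. Otherwise she files some report $n$, and $\hat u_{it}=\sum_\theta e_n^\theta\bar u_i^\theta(a)$. Each $G_i$ is a bounded function of the complete record. By (H),
$$\mathbb E G_i=\mathbb E U_i\quad\text{whenever $i$ is honest.}\tag{2}$$

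Let $W=\sum_iG_i$. The key step divides $W$ into shares that their holders cannot influence.

**Lemma 2.** *There are bounded functions $Z_1,\dots,Z_N$ of the complete record, with $\sum_kZ_k=W$, that have the following property. If all agents other than $k$ are honest, then $\mathbb E[Z_k\mid\theta]$ does not depend on $k$'s strategy.*

*Proof.* Let $\mathbb E_0^\theta[\,\cdot\mid h]$ denote expectation when each report after $h$ is drawn from the state-$\theta$ law of its recommended arm. This is defined for every record $h$. Put $w^\theta(h)=\mathbb E_0^\theta[W\mid h]$. For $n\le\nu$, define the *appraisal*
$$X_n=\sum_\theta e_n^\theta\,w^\theta(h_{n-1}),$$
and put $X_{\nu+1}=W$ if $\nu$ is finite. By (1), $\mathbb E_0^\theta[X_n\mid h_{n-1}]=w^\theta(h_{n-1})$. Applying this at $n$ and $n+1$ gives
$$\mathbb E_0^\theta[X_{n+1}-X_n\mid h_{n-1}]=0\quad\text{for every }\theta.\tag{3}$$

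Let $b_n$ be the lowest-numbered agent who writes neither report $n$ nor report $n+1$, ignoring reports that do not exist. Such an agent exists because $N\ge3$, and she is determined by $h_n$. For $1\le n\le\nu$, define
$$R_n^k=\mathbf 1\{b_n=k\}(X_{n+1}-X_n),\qquad C_n^k=\sum_\theta e_n^\theta\,\mathbb E_0^\theta[R_n^k\mid h_{n-1}].$$
The term $C_n^k$ corrects for the dependence of $b_n$ on the content of report $n$. Set
$$Z_k=\mathbf 1\{b_0=k\}X_1+\sum_{n=1}^{\nu}(R_n^k-C_n^k).\tag{4}$$

Any two complete records extending $h_{n-1}$ have the same reported payoffs before date $t_n$. Their values of $W$ therefore differ by $O(\delta^{t_n})$, with a uniform constant. The estimates are bounded and sum to one, so $X_n-W$, $R_n^k$ and $C_n^k$ are all uniformly $O(\delta^{t_n})$. There are at most $N$ reports per date. Hence (4) converges absolutely and uniformly, and $X_n\to W$ if $\nu=\infty$. By (3), $\sum_kC_n^k=0$. The sum $\sum_kZ_k$ thus telescopes to $W$.

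Now let $k$ use any strategy, with the others honest. Condition on $\theta$ and on a record $h_{n-1}$ that calls for another report. If $k$ writes report $n$, then $b_n\ne k$ whatever she says, so $R_n^k=C_n^k=0$.

Otherwise report $n$ is honest. On the event $b_n=k$, report $n+1$ is also honest if it exists. Using (H) for both reports, and then (H) and (1) for report $n$,
$$\mathbb E[R_n^k\mid\theta,h_{n-1}]=\mathbb E_0^\theta[R_n^k\mid h_{n-1}]=\mathbb E[C_n^k\mid\theta,h_{n-1}].$$
So every term of the series in (4) has mean zero given $\theta$. Finally, if $b_0=k$, the first report, if there is one, is honest. Therefore $\mathbb E[Z_k\mid\theta]=\mathbf 1\{b_0=k\}w^\theta(\varnothing)$. ∎

*Proof of Theorem 2.* Take constants $\gamma_k$ that sum to zero, and set
$$\tau_k=\sum_{j\ne k}G_j-(N-1)Z_k+\gamma_k.$$
These transfers are bounded and sum to $(N-1)W-(N-1)W=0$. Suppose that the agents other than $k$ are honest. By (2) and Lemma 2, $k$'s expected payoff under any strategy equals welfare plus a constant. Welfare is at most $V^*$, and honesty achieves $V^*$. So honesty is an equilibrium. The constants $\gamma_k$ deliver any division. ∎

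**Remark on settlement:** Payments need not wait until the record is complete. At the end of each date $t$, evaluate $\tau$ at a fixed completion of the current record, and pay the change since the previous date. These installments balance at every date and add up to $\tau$. A date without reports leaves the belief unchanged and so ends reporting. Thus every term of (4) with $t_n<t$ is known by the end of date $t$. The installments are therefore $O(\delta^t)$, that is, bounded in current value.

### 5.2 Contracting on Replications

When a single report cannot estimate the state, the contract can ask for additional experiments at a late date. Discounting makes these cheap. They are themselves costly and unverifiable, however, so the agents need incentives to run them, and those incentives must also be balanced.

**Theorem 3.** *Suppose that outcomes are finite. The first-best is approachable if either*

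*(a) $N\ge3$ and the agents have common arms, with an arbitrary state space and prior; or*

*(b) $\Theta$ is finite and $m<2^{N-1}$.*

**Proof Intuition.** The agents follow the planner's policy for a long time, with a little noise in their reports. Each then runs a batch of randomly chosen experiments and submits the results. Suppose that some law of transcripts could be produced by a unilateral deviation of any agent. I show that none of these deviations changes anything that the other agents could observe.

In case (a), likelihoods are polynomials in the unknown outcome probabilities. The batches of two colleagues supply enough moments to force any distortion to zero. In case (b), a distortion that could be anyone's defines an array with $N-1$ indices that sums to zero along every line. A nonzero array of this kind has at least $2^{N-1}$ nonzero entries, but each nonzero entry requires a different state.

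Each agent can then be told to use her favorite strategy among those that nobody could distinguish from the prescribed one. Duality yields balanced transfers that deter all deviations. The Appendix gives the proof.

## 6 Extension: Continuous Time

The transfers of Theorem 2 can grow as periods shrink, because the estimates become noisy. In the continuous-time model on which Wu (2023) builds, a simple bounded contract is available.

Each agent privately chooses effort $k_i\in[0,1]$ at flow cost $ck_i$. In state $\theta\in\{0,1\}$, she receives breakthroughs worth $H$ at rate $\lambda\theta k_i$, where $\lambda H>c>0$. Breakthroughs are private and unverifiable. The discount rate is $r$.

In the first-best, everyone works until a deadline $t_{FB}$, and continues forever if anyone has succeeded by then (Keller, Rady and Cripps 2005). Let $v^\theta(t)$ be the per capita continuation value of this policy in state $\theta$ at time $t\le t_{FB}$, given no breakthrough so far. Let $z^\theta=(\lambda\theta H-c)/r$ be the value of working forever.

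The contract calls the first agent to publicly claim a breakthrough by $t_{FB}$ the *winner*, with ties broken by index. Each loser is assigned another loser as her *referee*. One unit of time after a claim at $t$, the referee says whether she herself succeeded in the interim. Put $\hat\theta=\mathbf 1\{\text{yes}\}/(1-\exp(-\lambda))$. The loser pays the winner, in time-$t$ value,
$$\hat\theta\,\big(z^1-v^1(t)\big)+(1-\hat\theta)\big(z^0-v^0(t)\big).$$
An honest agent follows the first-best policy, treating claims as true, and claims and referees truthfully.

**Proposition 4.** *If $N\ge3$, honesty is an equilibrium of this contract and attains the first-best.*

*Proof.* Let $i$ deviate, and consider the sum of the other agents' payoffs. Payments between honest agents cancel in this sum. Every payment involving $i$ has an honest referee, for whom $\hat\theta$ has conditional mean $\theta$. To compute the expected sum, we may therefore replace every $\hat\theta$ by $\theta$.

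After this replacement, an honest agent who loses at $t$ has continuation value $v^\theta(t)$. If she wins, she gets $H+Nz^1-(N-1)v^1(t)$. The definition of $v^\theta$ gives
$$rv^\theta=-c+\lambda\theta\,(H+Nz^1-Nv^1)+\dot v^\theta,\qquad v^\theta(t_{FB})=0.$$
Assign her the continuation value $v^\theta(t)$ before any claim. This value does not jump when someone else claims. The equation shows that her own wins exactly compensate its drift, net of costs and discounting. So her discounted accrued payoff plus discounted continuation value is a martingale given $\theta$, and her expected payoff is $v^\theta(0)$ whatever $i$ does. Agent $i$ thus receives welfare minus a constant, which honesty maximizes. ∎

Wu's principle that a breakthrough should be neutral for the losers thus survives when the winner cannot be verified. Here neutrality holds state by state, and a third agent estimates the state.

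## 7 Conclusion

In two-state experimentation problems, a third researcher can replace all verification of effort and results, without any outside source of funds. With more states, approximate efficiency remains possible as long as $m<2^{N-1}$, or if three or more agents share their experimental methods.

These results rely on risk neutrality, commitment to pay, and a known model. Transfers are bounded in each problem, but they can be large when signals are weak. The contracts also provide an efficient or nearly efficient equilibrium without ruling out others, whereas Wu (2023) obtains uniqueness from verifiable information. How much verification is needed under limited liability or collusion remains open.

## A Omitted Proofs

### Proof of Proposition 1

**The planner.** Let $V(q)$ be the planner's value at belief $q$. It is continuous, being a supremum of uniformly bounded affine functions, and $V(1)=2g/(1-\delta)$. Define
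$$\Phi(q)=qg-(1-q)c+q\lambda\delta V(1),$$
and let $p^*\in(0,1)$ be the root of this increasing function.

At $q\le p^*$, making $n\in\{1,2\}$ pulls and stopping unless one succeeds yields at most $n\Phi(q)\le\Phi(q)\le0$. So the Bellman equation on the invariant set $[0,p^*]\cup\{1\}$ is solved with $V=0$ on $[0,p^*]$. Above $p^*$ we have $V\ge\Phi>0$. Thus $p^*$ is the cutoff, and $V(p)\to0$ as $p\downarrow p^*$.

For all priors $p$ close enough to $p^*$, the posterior after one failure is below some fixed $p_1<p^*$. Put $\kappa=\min\{g,-\Phi(p_1)\}>0$.

**Mistakes are rare.** Fix an equilibrium. Let $t_0$ be the date of the first risky pull, and let $x=\mathbb E\delta^{t_0}$, with $\delta^\infty=0$. Call a date $t>t_0$ a *mistake* if someone plays safe although a success has occurred, or someone plays risky although none has. Let $M$ be the expected discounted number of mistakes.

Evaluate the arms pulled at each date in the planner's Bellman equation, at the belief that pools all true outcomes. This belief is $p$ at $t_0$, and each mistake loses at least $\kappa$. Hence welfare is at most $xV(p)-\kappa M$. Welfare is nonnegative by Lemma 1, since a fabricator can always play safe. Therefore
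$$M\le xV(p)/\kappa.\tag{5}$$

**The deviation.** Draw in advance the outcomes of each agent's successive risky pulls. Let $T_i$ be the date of $i$'s second risky pull. Let $S_i$ be the event that the state is good and her first predrawn outcome is a failure.

Let $i$ fabricate as follows. If her fictitious state is bad, she really pulls the risky arm once, when her simulated self pulls it for the second time. At all other times she plays safe. When the true state is good and the fictitious state is bad, the date of this pull has the equilibrium law of $T_i$ given $S_i$. When both are bad, it has the equilibrium law of $T_i$ in the bad state. Since $\Pr(S_i)\le p$,
$$F_i\ge(1-p)\big(g\,\mathbb E[\delta^{T_i}\mathbf 1_{S_i}]-c\,\mathbb E[\delta^{T_i}\mathbf 1_{\rm bad}]\big),$$
with expectations taken under equilibrium play. In the bad state, a finite $T_i$ is a mistake, so the last expectation is at most $M$.

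If $t_0<\infty$, let $j$ be the lowest-numbered agent who pulls the risky arm at $t_0$, and let $i$ be the other. Given $(t_0,j)$, the probability that $S_i$ occurs and $j$'s first pull succeeds is $p\lambda(1-\lambda)$. On this event, either $T_i\le t_0+2$ or there is a mistake at $t_0+1$ or $t_0+2$. Hence
$$\sum_i\mathbb E[\delta^{T_i}\mathbf 1_{S_i}]\ge\delta^2p\lambda(1-\lambda)x-M.$$
Lemma 1 and (5) now give
$$xV(p)\ge(1-p)\,x\Big(g\delta^2p\lambda(1-\lambda)-\frac{g+2c}{\kappa}V(p)\Big).$$
For $p$ close enough to $p^*$, independently of the contract, this forces $x=0$. ∎

### Proof of Proposition 2

The state is uniform on the $2^{N-1}$ vectors in $\{0,1\}^N$ with even sum. Any $N-1$ bits are independent, and they determine the remaining bit. Put $q=1/3$, $\eta=q^{N-1}/6$ and $\alpha=(1-q)q^{N-1}$. Agent $i$ has four arms:

- A safe arm pays zero and reveals nothing.
- A test costs $\delta(q+\eta)$. It reveals bit $i$ with probability $q$ and is blank otherwise.
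- For each value of bit $i$, a bet on that value pays $1$ if correct and $-2$ if not.

Lemma 1 applies. Fix $N$ and let $\delta\to0$.

**The planner.** A bet at date 0 loses $1/2$ in expectation and gains only $O(\delta)$ later. At date 1, up to terms of order $\delta^2$, an agent should bet exactly when the pooled test results determine her bit. So if $n$ agents test at date 0 and the rest play safe, the planner's value is $\delta J(n)+O(\delta^2)$, where
$$J(n)=\begin{cases}-n\eta&n\le N-2,\\ q^{N-1}-(N-1)\eta&n=N-1,\\ N(\alpha-\eta)&n=N.\end{cases}$$
We have $J(N)>0$ and $J(N)-J(N-1)=q^{N-1}(2N/3-1)-\eta>0$. Thus $n=N$ is the unique maximizer, and $V^*=\delta N(\alpha-\eta)+O(\delta^2)$.

Suppose that, along a sequence $\delta\to0$, there are equilibria with welfare at least $V^*-\delta^2$. Then with probability tending to one, all agents test at date 0, and at date 1 each agent bets correctly if the pooled results determine her bit and does not bet otherwise. This is because every departure from this behavior costs at least a fixed multiple of $\delta$.

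**The deviation.** Let $i$ fabricate and play safe, with one exception. If her simulated self tests at date 0, gets a blank, and bets at date 1, she really places that bet. A blank has the same probability in every real or fictitious state. So on this event, the joint law of the true state and her bet is the same as in equilibrium.

The probability that her test is blank and all other tests succeed tends to $\alpha$. Hence $F_i=\delta(\alpha+o(1))$. For small $\delta$, this gives $\sum_iF_i>V^*$, contradicting Lemma 1. The first-best is therefore not approachable for any sufficiently small $\delta$. ∎

### Proof of Proposition 3

A project is *sound*, *harmful* or *useless*, each with probability $1/3$. Every agent has four arms:

- A safe arm pays zero and reveals nothing.
- Production pays $3$, $-4$ and $0$ in the three states, respectively.
- A careful test costs $\delta2^{1-N}$. It always passes a sound project, and passes each other kind with probability $1/2$.
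- A cheap test costs $\delta^2$. It passes the project unless the project is useless.

Fix $N$ and take $\delta$ small.

**The planner.** Production at date 0 has mean $-1/3$, so it is not optimal. Suppose that $n$ agents run the careful test at date 0, and the rest use the safe arm or the cheap test. Production at date 1 can be profitable only if no test fails. The planner's value is therefore
$$\delta\Big[\frac N3\max\{3-2^{2-n},0\}-n2^{1-N}\Big]+O(\delta^2).$$
The bracket increases by $N/3-2^{1-N}>0$ from $n=0$ to $n=1$. Each later increment, up to $n=N$, is at least $2^{1-N}(2N/3-1)>0$.

In a first-best equilibrium, all agents therefore run the careful test at date 0. After any failure, the project is equally likely to be harmful or useless. No arm pays a positive amount in either state, and every arm but the safe one has negative mean. So everyone then plays safe forever.

**The deviation.** Let $i$ run the cheap test at date 0 and then continue as if its result had come from the careful test. Given the state and the date-0 results, later play has the same law as in equilibrium.

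Each profile of results containing a failure still has probability $2^{1-N}/3$. It is followed by safe play, so the subsequent transcript does not depend on the state. The joint probabilities of each state with all tests passing change as follows:
$$\tfrac13\,(1,\;2^{-N},\;2^{-N})\quad\longrightarrow\quad\tfrac13\,(1,\;2^{1-N},\;0).$$
Hence neither the law of the transcript nor any agent's expected research payoff from date 1 onward depends on who deviates.

Now sum the $N$ deviators' gains. The changes in transfers cancel. The cost savings total $N\delta2^{1-N}-O(\delta^2)$. The later losses add up to the welfare loss from shifting probability $2^{-N}/3$ from the useless to the harmful state after all tests pass. This loss is at most $4N\delta\,2^{-N}/3+O(\delta^2)$. The sum of the gains is thus at least
$$\tfrac23N\delta\,2^{-N}-O(\delta^2)>0.$$
Some agent has a profitable deviation, a contradiction. ∎

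### Proof of Theorem 3

Fix $\varepsilon>0$. Choose $T\ge1$ and then $\eta\in(0,1)$ so that
$$\frac{2NB\,(\delta^T+NT\eta)}{1-\delta}\le\varepsilon.\tag{6}$$
Put $L=2T$ in case (a) and $L=m$ in case (b).

**The protocol.** At each of the first $T$ dates, after pulling their arms, the agents publicly announce an arm and an outcome, in index order. Let $h$ denote a list of these announcements, and call it *complete* if it covers all $T$ dates. There is no communication during the next $L$ dates. The agents then simultaneously publish *batches* $s_i\in(A_i\times Y_i)^L$. Transfers are paid, communication ends, and each agent continues optimally on her own.

An agent has finitely many pure strategies for the first $T+L$ dates. Below, a strategy means a mixture of these, followed by an optimal continuation.

The *baseline* strategy $\sigma_i^0$ is as follows. For $T$ dates, follow a fixed first-best policy, treating all announcements as true. The policy is defined arbitrarily after impossible histories. Announce truthfully with probability $1-\eta$, and uniformly at random otherwise. For the next $L$ dates, pull independent uniformly chosen arms, and then publish the true batch.

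Let $v_i(\sigma_i)$ be $i$'s expected research payoff against $\sigma_{-i}^0$, and let $Q_i(\sigma_i)$ be the resulting law of transcripts. Both are linear in $\sigma_i$. Let $P$ be the baseline law of transcripts. With probability at least $1-NT\eta$, baseline play coincides with the first-best for $T$ dates. So (6) gives
$$\sum_iv_i(\sigma_i^0)\ge V^*-\varepsilon.\tag{7}$$

**Likelihoods.** Given $\sigma_i$, let $M_i(h)$ be the probability that $i$ makes her announcements in $h$ when she is fed the others' announcements in $h$. For complete $h$, let $M_i(h,s_i)$ be the probability that she also publishes $s_i$. These are functions of $\theta_i$. They are polynomials in the numbers $f_i^\theta(y\mid a)$, of degree at most $T$ and $T+L$ respectively. Given $\theta$, a list $h$ has probability $\prod_iM_i(h)$, and a transcript has probability $\prod_iM_i(h,s_i)$. Appending another agent's announcement to $h$ leaves $M_i(h)$ unchanged.

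For the baseline strategy, write these functions as $\ell_i(h)$ and $\ell_i(h)q_i(s_i)$. Because of the noise, $\ell_i(h)$ is bounded away from zero. Call $\sigma_i$ *equivalent to the baseline* if
$$\mathbb E_\pi\big[M_i(h,s_i)-\ell_i(h)q_i(s_i)\mid\theta_{-i}\big]=0\quad\text{a.s., for all complete $h$ and all $s_i$.}\tag{8}$$

For a function $\varphi$ of $i$'s batch, let $\bar\varphi=\sum_{s_i}\varphi(s_i)q_i(s_i)$ be its baseline mean given the state. Every polynomial of degree at most $L$ in the numbers $f_i^\theta(y\mid a)$ equals some $\bar\varphi$. Indeed, for $d\le L$, the monomial $\prod_{l\le d}f_i^\theta(y_l\mid a_l)$ is the mean of $|A_i|^d$ times the indicator that the batch begins with $(a_1,y_1),\dots,(a_d,y_d)$.

**Lemma 3.** *In either case of Theorem 3, if $Q_1(\sigma_1)=\dots=Q_N(\sigma_N)$, then every $\sigma_i$ is equivalent to the baseline.*

*Proof in case (a).* Let $Q$ be the common law. Let $\mathcal P_d$ be the space of polynomials of degree at most $d$ in the common outcome probabilities. Equalities between functions of $\theta$ are understood $\pi$-almost surely.

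I first show that $M_i(h)=\ell_i(h)$ for all $i$, by induction on the length of $h$. This holds for the empty list. Suppose that $h$ ends with an announcement of $j$. For $i\ne j$, the claim follows from the induction hypothesis. Choose distinct $i,k\ne j$, and compute the expectation of $\mathbf 1_h\,\varphi(s_k)$ under both $Q_j(\sigma_j)$ and $Q_i(\sigma_i)$. This gives
$$\int\big(M_j(h)-\ell_j(h)\big)\,\bar\varphi\,\prod_{l\ne j}\ell_l(h)\,d\pi=0\quad\text{for all }\bar\varphi\in\mathcal P_L.$$
Taking $\bar\varphi=M_j(h)-\ell_j(h)\in\mathcal P_T$ completes the induction.

Now fix a complete $h$, and put $d\rho=\prod_l\ell_l(h)\,d\pi$. For a function $\varphi$ of a batch, define
$$D_i\varphi=\frac{\sum_{s_i}M_i(h,s_i)\varphi(s_i)}{\ell_i(h)}-\bar\varphi.$$
The previous paragraph shows that $D_i1=0$. Also, $\ell_i(h)D_i\varphi\in\mathcal P_{T+L}$. Testing against this polynomial shows that
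$$D_i\varphi\perp\mathcal P_{T+L}\text{ in }L^2(\rho)\quad\Longrightarrow\quad D_i\varphi=0.\tag{9}$$

Take distinct agents $i,j,k$. Compute $(\mathbb E_Q-\mathbb E_P)[\mathbf 1_h\,\varphi(s_i)\psi(s_j)\chi(s_k)]$ with each of them as the deviator:
$$\int(D_i\varphi)\,\bar\psi\,\bar\chi\,d\rho=\int\bar\varphi\,(D_j\psi)\,\bar\chi\,d\rho=\int\bar\varphi\,\bar\psi\,(D_k\chi)\,d\rho.\tag{10}$$
Use (10) three times.

1. Take $\varphi=1$. The first integral vanishes, so $D_k\chi\perp\mathcal P_L$ for every $\chi$.
2. Take $\bar\varphi,\bar\psi\in\mathcal P_T$. Their product lies in $\mathcal P_{2T}=\mathcal P_L$, so the third integral vanishes, and hence so does the second. The products $\bar\varphi\bar\chi$ span $\mathcal P_{T+L}$. By (9), $D_j\psi=0$ whenever $\bar\psi\in\mathcal P_T$.
3. Take any $\varphi$, and take $\bar\psi\in\mathcal P_T$. The second integral vanishes, and hence so does the first. The products $\bar\psi\bar\chi$ span $\mathcal P_{T+L}$. By (9), $D_i\varphi=0$.

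Since $i$, $h$ and $\varphi$ were arbitrary, (8) follows. ∎

*Proof in case (b).* I use the following fact. If a nonzero function on a product of $d$ finite sets sums to zero along every coordinate line, then it is nonzero at $2^d$ or more points. To see this, take a point where it is nonzero. The line through that point in the last direction contains a second such point. So two slices are nonzero, and induction on $d$ applies to each.

Let $\Theta_i$ be the set of values of $\theta_i$. It has at most $m$ points, so the indicator of each point is a polynomial of degree at most $m-1$ on this set. Hence there are functions $e_i^x(s_i)$, for $x\in\Theta_i$, with baseline mean $\mathbf 1\{\theta_i=x\}$. As in (1), they can be chosen to sum to one.

For $x_{-i}\in\prod_{l\ne i}\Theta_l$, define
$$d_i(h;x_{-i})=\mathbb E_\pi\big[(M_i(h)-\ell_i(h))\,\mathbf 1\{\theta_{-i}=x_{-i}\}\big].$$
Define $d_i(h,s_i;x_{-i})$ in the same way from $M_i(h,s_i)-\ell_i(h)q_i(s_i)$.

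Fix $j$. Let $E$ be either a list $h$, or a pair $(h,s_j)$ with $h$ complete. I claim that
$$d_i(h;\cdot)=0\text{ for all }i\ne j\quad\Longrightarrow\quad d_j(E;\cdot)=0.\tag{11}$$
With $Q$ the common law, consider the array
$$\Psi(x_{-j})=(\mathbb E_Q-\mathbb E_P)\Big[\mathbf 1_E\prod_{i\ne j}e_i^{x_i}(s_i)\Big].$$
Computing with $j$ as the deviator gives
$$\Psi(x_{-j})=d_j(E;x_{-j})\prod_{i\ne j}\ell_i(h)\big|_{\theta_i=x_i}.\tag{12}$$
This vanishes unless $x_{-j}=\theta_{-j}$ for some state. So $\Psi$ is nonzero at no more than $m$ points.

Next fix $i\ne j$ and sum $\Psi$ over $x_i$. This removes $i$'s batch from the expression. Computing with $i$ as the deviator, the sum is a linear combination of values of $d_i(h;\cdot)$, because all the other factors depend only on $\theta_{-i}$. The sum is therefore zero. Thus $\Psi$ sums to zero along every line in each of its $N-1$ directions. Since $m<2^{N-1}$, it vanishes identically, and (12) proves (11).

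All $d_i$ vanish at the empty list, and an announcement of $j$ leaves $d_i$ unchanged for $i\ne j$. By (11) and induction, all $d_i(h;\cdot)$ vanish for every $h$. Applying (11) to $E=(h,s_j)$ then gives (8). ∎

**The equilibrium strategies.** The strategies of $i$ that are equivalent to the baseline form a nonempty compact set. Let $\sigma_i^*$ maximize $v_i$ on this set.

Fix any strategy of $i$. Replacing $\sigma_{-i}^0$ by $\sigma_{-i}^*$ leaves unchanged the joint law of $\theta_i$, her private history and the transcript. To see this, replace the others' likelihood factors one at a time. When $j$'s factor is replaced, all remaining factors are functions of $\theta_{-j}$, so (8) applies.

Against $\sigma_{-i}^*$, agent $i$'s research payoff and the law of transcripts are therefore still given by $v_i$ and $Q_i$. Moreover, $Q_i(\sigma_i^*)=P$. By (7), welfare under $\sigma^*$ is
$$\sum_iv_i(\sigma_i^*)\ge\sum_iv_i(\sigma_i^0)\ge V^*-\varepsilon.$$

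**The transfers.** There are finitely many transcripts, so view each $\tau_i$ as a vector. The profile $\sigma^*$ is an equilibrium of a sharing contract if $\sum_i\tau_i=0$ and
$$\big(Q_i(\beta)-P\big)\cdot\tau_i\le v_i(\sigma_i^*)-v_i(\beta)$$
for every agent $i$ and each of her pure strategies $\beta$.

Suppose that this finite linear system has no solution. By Farkas' lemma, there are weights $\mu_i(\beta)\ge0$ such that the vector $\sum_\beta\mu_i(\beta)(Q_i(\beta)-P)$ is the same for all $i$, and
$$\sum_i\sum_\beta\mu_i(\beta)\big(v_i(\beta)-v_i(\sigma_i^*)\big)>0.$$
Scale the weights by a common factor so that each agent's weights sum to at most one. Let $\sigma_i$ play $\beta$ with probability $\mu_i(\beta)$, and $\sigma_i^*$ with the remaining probability. Then the laws $Q_i(\sigma_i)$ coincide, and $\sum_iv_i(\sigma_i)>\sum_iv_i(\sigma_i^*)$.

By Lemma 3, every $\sigma_i$ is equivalent to the baseline. This contradicts the choice of $\sigma^*$. The required transfers therefore exist. ∎
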